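# A one-expectation proof of Knill's bound for invertibility critical hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knill proved that an invertibility critical hypergraph of degree $d$ has at most $(d-1)\binom{2d-1}{d}+1$ edges. He proved the same bound for minimal edge covers of degree $d$ of complete bipartite graphs. We give a short self-contained proof: order the points of the dual set system at random, take the first set to be completed, and count its points by linearity of expectation. The argument needs no induction, no minimal subfamily and no set-pair inequality.

## 1. Introduction

All sets are finite, $d\ge 1$ is an integer, and
$$N=\binom{2d-1}{d}.$$

A family of sets has *degree $d$* if every point lies in at most $d$ of its members. A hypergraph $(\mathcal H,V)$ is *invertible* if some permutation $\pi$ of $V$ satisfies $\pi(E)\cap E=\emptyset$ for all $E\in\mathcal H$. It is *invertibility critical* if it is not invertible but becomes invertible when any one edge is deleted.

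An *edge cover* of a graph is a family of vertex sets such that every edge is contained in some member. The cover is *minimal* if every member has a *private edge*, that is, contains an edge contained in no other member.

Among families of degree $d$, let

- $i(d)$ be the largest number of edges of an invertibility critical hypergraph;
- $b(d)$ be the largest size of a minimal edge cover of a complete bipartite graph;
- $c(d)$ be the largest size of a minimal edge cover of a complete graph.

**Theorem 1** (Knill [6, Theorems 1.1–1.3]). *We have*
$$c(d)\le i(d)\le b(d)\le c(d+1)\qquad\text{and}\qquad 3\cdot 2^{d-1}-2\le b(d)\le (d-1)N+1 .$$
*Consequently $3\cdot2^{d-2}-2\le i(d)\le (d-1)N+1$.*

The substance of the theorem is the upper bound on $b(d)$, which we restate in dual form. A *$d$-system* on a set $X$ assigns to each $x\in X$ two sets $A_x,B_x\subseteq X$, each of size at most $d$, such that
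$$A_x\cap B_x=\{x\}\qquad\text{and}\qquad A_x\cap B_y\neq\emptyset\qquad\text{for all }x,y\in X.$$

**Theorem 2.** *If there is a $d$-system on $X$, then $|X|\le (d-1)N+1$.*

### Previous results

Knill's proof runs through $d-1$ rounds. Each round chooses a minimal cover of an auxiliary family, builds a set-pair system from it, and applies Bollobás's inequality [1].

Stronger numerical bounds follow from work on ground sets of set-pair systems, although that work is not stated in terms of $b(d)$. Section 4 explains the translation.

- Tuza's set-pair method [10] (see also [8, 9]) gives $b(d)\le\sum_{j=0}^{2d-2}\binom{j}{\lfloor j/2\rfloor}$.
- A construction going back to Erdős and Lovász [2] and Tuza [10] gives $b(d)\ge\binom{2d-2}{d-1}+2d-2$.
- Recent results of Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [4] give $b(d)\le 4^{d-1}$ and $b(d)=(1+o(1))\binom{2d-2}{d-1}$.

### What is new

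The contribution of this note is the proof of Theorem 2 in Section 2. It works directly on the given sets and yields Knill's exact bound for every $d$. It does not improve the stronger bounds just listed.

Random orderings, and the probability that one set precedes another, are familiar from Lubell [7] and Katona [5], who count pairwise disjoint events. Here the events may overlap. Each event forces one point into a single random set, and that set has at most $d$ points. We therefore avoid the preparation that is otherwise needed to make the events disjoint.

Section 3 derives all of Theorem 1, together with Knill's result on unions of minimal covers. The short reductions and the lower-bound construction there are Knill's, and are included for completeness. The only outside result used is Hall's marriage theorem, which links $i(d)$ to $b(d)$.

## 2. Proof of Theorem 2

We may assume $|X|>d$. Let $Y=\bigcap_{x\in X}B_x$, and call the sets $A_x$ with $x\notin Y$ *runners*. Runners exist because $|Y|\le d$. They are disjoint from $Y$ because $A_x\cap Y\subseteq A_x\cap B_x=\{x\}$.

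Reveal the points of $X$ in uniformly random order. Let $W$ be the first runner to be completely revealed, with ties broken by any fixed rule. Put $p(x)=\Pr(x\in W)$.

**Every $x\notin Y$ has $p(x)\ge 1/N$.** The sets $A_x$ and $B_x\setminus\{x\}$ are disjoint, of sizes $r\le d$ and $s\le d-1$. So all of $A_x$ precedes all of $B_x\setminus\{x\}$ with probability $\binom{r+s}{r}^{-1}\ge 1/N$. When this happens, $W$ misses $B_x\setminus\{x\}$, since $W$ is completed no later than $A_x$. But $W$ meets $B_x$, so $x\in W$.

**The count.** Any fixed $B_z$ has at most $d$ points and always meets $W$, so some point $y$ has $p(y)\ge 1/d$. This point lies in a runner, so $y\notin Y$, and one of the sets $B_x$ misses $y$. Call that set $B$. Since $W$ meets $B$, and $Y\subseteq B$,
$$d-1\;\ge\;\mathbb E\,|W\setminus B|\;=\;\sum_{x\notin B}p(x)\;\ge\;\frac1d+\frac{|X|-d-1}{N}.$$
Hence
$$|X|\le (d-1)N+d+1-\frac Nd<(d-1)N+2 .$$
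The last inequality says that $N>d(d-1)$. This is clear for $d=1$, and for $d\ge2$ we have $N\ge\binom{2d-1}{2}=(2d-1)(d-1)$. Since $|X|$ is an integer, the theorem follows. ∎

## 3. Proof of Theorem 1

Graphs without edges have only the empty minimal cover, so we ignore them.

**The bound $b(d)\le(d-1)N+1$.** Let $\mathcal H$ be a minimal edge cover of degree $d$ of the complete bipartite graph with parts $U,V$. For each $E\in\mathcal H$ choose a private edge $u_Ev_E$ with $u_E\in U$ and $v_E\in V$. Put
$$A_E=\{F\in\mathcal H:u_E\in F\},\qquad B_E=\{F\in\mathcal H:v_E\in F\}.$$
These sets have size at most $d$. Privacy gives $A_E\cap B_E=\{E\}$. Also $A_E\cap B_{E'}\ne\emptyset$, because the edge $u_Ev_{E'}$ is covered. Apply Theorem 2 with $X=\mathcal H$.

**The bound $i(d)\le b(d)$.** Say that vertices $x,y$ of a hypergraph $(\mathcal H,V)$ *clash* if some edge contains both; we allow $x=y$. A permutation $\pi$ inverts the hypergraph exactly when $x$ and $\pi(x)$ never clash. By Hall's theorem [3], no such permutation exists if and only if

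$(*)$ there are $P,Q\subseteq V$ with $|P|+|Q|>|V|$ such that every $x\in P$ clashes with every $y\in Q$.

Suppose the hypergraph is critical of degree $d$, and fix such $P,Q$. Deleting any edge $E$ destroys $(*)$. So for some $(x,y)\in P\times Q$, the edge $E$ is the only one containing both $x$ and $y$. Take disjoint copies of $P$ and $Q$. The sets $(E\cap P)\sqcup(E\cap Q)$, for $E\in\mathcal H$, are then distinct. They form a minimal edge cover of degree $d$ of the complete bipartite graph between the two copies.

**The bound $c(d)\le i(d)$.** Let $\mathcal H$ be a minimal edge cover of degree $d$ of a complete graph on $n\ge2$ vertices. Add $n-1$ new vertices that lie in no member of $\mathcal H$. Then $(*)$ holds with $P=Q$ the set of old vertices, so the resulting hypergraph is not invertible.

Now delete a member $E$, and let $xy$ be a private edge of $E$. Swap $x$ with $y$, swap the other $n-2$ old vertices with distinct new vertices, and fix the remaining new vertex. This permutation inverts $\mathcal H\setminus\{E\}$. So the hypergraph is critical.

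**The bound $b(d)\le c(d+1)$.** Take a minimal edge cover of degree $d$ of a complete bipartite graph, and add the two parts as members. This gives an edge cover of degree $d+1$ of the complete graph on the same vertices. Every original member keeps its private edge, so it belongs to every minimal subcover.

**The lower bounds.** A single edge shows that $b(1)\ge1$. Take two disjoint copies of a minimal cover of degree $d$, with parts $U,V$ and $U',V'$, and add the members $U\cup V'$ and $U'\cup V$. The result is a cover of degree $d+1$ for the parts $U\cup U'$ and $V\cup V'$. The old private edges remain private, and every edge inside a new member is private to it.

Thus $b(d+1)\ge2b(d)+2$, which gives $b(d)\ge3\cdot2^{d-1}-2$. For $d\ge 2$ it follows that
$$i(d)\ge c(d)\ge b(d-1)\ge3\cdot2^{d-2}-2.$$
For $d=1$ the claimed lower bound on $i(d)$ is negative. ∎

### Unions of minimal covers

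A *cover* of a family $\mathcal F$ is a set meeting all its members. It is *minimal* if no proper subset of it is a cover.

**Corollary 3** (Knill [6, Theorem 1.4]). *Let $\mathcal T$ be a family of minimal covers of $\mathcal F$, where all members of $\mathcal F$ and $\mathcal T$ have size at most $d$. Then $|\bigcup\mathcal T|\le b(d)$, and this is best possible.*

*Proof.* We saw that a minimal bipartite edge cover of degree $d$ gives a $d$-system of the same size. Conversely, given a $d$-system on $X$, form the complete bipartite graph with parts $\{u_x:x\in X\}$ and $\{v_x:x\in X\}$. The sets
$$E_z=\{u_x:z\in A_x\}\cup\{v_x:z\in B_x\}\qquad(z\in X)$$
form an edge cover of degree $d$, and $u_zv_z$ is private to $E_z$. So $b(d)$ is exactly the largest size of a set carrying a $d$-system.

Now let $X=\bigcup\mathcal T$. For $x\in X$ choose $A_x\in\mathcal T$ containing $x$. By minimality, some $F\in\mathcal F$ has $A_x\cap F=\{x\}$; put $B_x=F\cap X$. This is a $d$-system, so $|X|\le b(d)$.

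For sharpness, take a $d$-system with $|X|=b(d)$, and shrink each $A_x$ to a minimal cover of $\{B_y:y\in X\}$. The shrunken set still meets $B_x$, so it contains $x$. Hence these minimal covers have union $X$. ∎

## 4. Comparison with other proofs

Nothing in this section is used above.

The classical disjoint-events argument, applied directly to a $d$-system, falls short of Theorem 2. The events "$A_x\setminus\{x\}$ precedes $x$, and $x$ precedes $B_x\setminus\{x\}$" are pairwise disjoint, and each has probability at least $1/(dN)$. This gives only $|X|\le dN$, which is weaker than Knill's bound for every $d\ge2$.

The routes through ground sets start by extracting a *set-pair system*: pairs $(S_j,T_j)$ such that $S_j\cap T_k=\emptyset$ exactly when $j=k$. Following the idea of [10], choose a minimal subfamily $\mathcal A$ of the sets $A_x$ such that every $x$ still has some $A\in\mathcal A$ with $A\cap B_x=\{x\}$. Each $A\in\mathcal A$ is then the only such set for some $x$. The corresponding pairs $(A,B_x\setminus\{x\})$ form a set-pair system with ground set $X$. That ground set must then be bounded by a further argument.

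| Proof | Preparation | Counting |
|---|---|---|
| Knill [6] | Remove inessential incidences. In each of $d-1$ rounds, choose a minimal cover and build a set-pair system. | Bollobás's inequality in each round, then a sum over rounds |
| Via Tuza [10] | Extract a set-pair system. Repeatedly pass to a minimal subsystem and delete private points. | Bollobás's inequality in each round, then a sum over rounds |
| Via [4, §2.1] | Extract a set-pair system. Order its pairs at random and mark the "free" incidences. | An independent random colouring, disjoint events, and a double count with reciprocal degrees |
| Section 2 | Set aside the points common to all $B_x$. | One random order and one expectation |

The bound $4^{d-1}$ is also a special case of a weighted inequality for singleton intersections in [4, §§5–6]. That inequality is a key technical ingredient of that paper and is proved there in a section of its own.

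## References

1. B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 447–452.
2. P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10 (1975), 609–627.
3. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
4. E. Iarovikova, A. Kupavskii, H. Liu, I. Lobatskii and Y. Shubin, Ground sets of intersecting set-pair systems and maximal intersecting families, arXiv:2611.36499 (2026).
5. G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, *J. Combin. Theory Ser. A* 17 (1974), 265–266.
6. E. Knill, Invertible families of sets of bounded degree, arXiv:math/9409214 (1994).
7. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
8. K. Majumder, On the maximum number of points in a maximal intersecting family of finite sets, arXiv:1402.7158 (2014).
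9. Z. L. Nagy and B. Patkós, On the number of maximal intersecting $k$-uniform families and further applications of Tuza's set pair method, *Electron. J. Combin.* 22(1) (2015), P1.83.
10. Zs. Tuza, Critical hypergraphs and intersecting set-pair systems, *J. Combin. Theory Ser. B* 39 (1985), 134–145.
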